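\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}
\newcommand{\dd}{\mathrm d}
\newcommand{\hS}{\widehat S}

\begin{document}

\title[Local large deviations without local assumptions]{Local large deviations without local assumptions\\ in the Cauchy and other stable domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

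\begin{abstract}
Let $S_n$ be a lattice random walk attracted to a stable law of index $\ga\in(0,2)$. When the limit law has jumps of both signs, we find an asymptotic equivalent of $\bP(S_n=x)$ with no local assumption on the steps. It holds uniformly in the range $\log|x|=O(n)$, which cannot be enlarged, and it comes with a ratio limit theorem and a Harnack inequality. For any skewness, we give a necessary and sufficient condition for the classical one-jump asymptotics to hold in a prescribed zone, and a local Fuk--Nagaev inequality with the optimal exponent. These results strengthen the local large deviation theorems of Berger and of Caravenna and Doney.
\end{abstract}

\maketitle

\section{Introduction}

Berger's notes \cite{Ber} contain two kinds of estimates for the probability that an asymptotically stable random walk sits at a given distant point. With no assumption beyond attraction, there is an upper bound. When the mass function of a step is regularly varying, there is an asymptotic equivalent. Our purpose is to obtain an equivalent with no local assumption, and to decide exactly when the classical one is valid.

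\subsection{Setting and notation}

Let $S_n=X_1+\dots+X_n$ and $M_n=\max_{i\le n}X_i$, where the $X_i$ are i.i.d., $\bbZ$-valued, and not supported by $a+d\bbZ$ for any $d\ge2$. Write $T(x)=\bP(|X_1|>x)$ and $F(x,y]=\bP(x<X_1\le y)$. Our standing assumption is that, as $x\to+\infty$,
\begin{equation}\label{tail}
T(x)\sim L(x)x^{-\ga},\qquad \frac{\bP(X_1>x)}{T(x)}\to p,\qquad \frac{\bP(X_1<-x)}{T(x)}\to q=1-p,
\end{equation}
with $\ga\in(0,2)$ and $L$ slowly varying. Fix a non-decreasing sequence $(a_n)_{n\ge0}$ with $a_0=1$ and $nT(a_n)\to1$. The centering is that of \cite{Ber}, rounded down:
\[
b_n=0\ \text{ if }\ga<1,\qquad b_n=\big\lfloor n\bE[X_1;|X_1|\le a_n]\big\rfloor\ \text{ if }\ga=1,\qquad b_n=\lfloor n\bE X_1\rfloor\ \text{ if }\ga>1 .
\]
We set $\hS_n=S_n-b_n$. The letters $c,C$ denote positive constants, which may depend on the law of $X_1$ and change from line to line. Potter's bounds \cite[Thm.~1.5.6]{BGT} give, with $\rho=2/\ga$,
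\begin{equation}\label{potter}
c\Big(\frac uv\Big)^2\le\frac{T(v)}{T(u)}\le C\Big(\frac uv\Big)^{\ga/2}\quad(\tfrac14\le u\le v),\qquad
\frac{a_n}{a_k}\le C\Big(\frac{n+1}{k+1}\Big)^{\rho}\quad(0\le k\le n).
\end{equation}

Let $\nu(\dd u)=\ga|u|^{-1-\ga}(p\ind_{u>0}+q\ind_{u<0})\dd u$. Let $\gamma=(p-q)\ga/(1-\ga)$ if $\ga\ne1$, and $\gamma=0$ if $\ga=1$. We denote by $g$ and $\gp$ the densities with characteristic function
\[
\exp\Big(i\gamma\theta+\int_I\big(e^{i\theta u}-1-i\theta u\ind_{|u|\le1}\big)\nu(\dd u)\Big),
\]
where $I=\bbR$ for $g$ and $I=[-1,1]$ for $\gp$. Thus $g$ is the stable limit density, with $g(s)=O(|s|^{-1-\ga})$, and $\gp$ is obtained by deleting the jumps larger than $1$. Both are uniformly continuous. Each is the convolution square of a continuous density whose support is $\bbR$, or a half-line ending at $0$ when $\ga<1$ and $pq=0$ \cite[Thm.~24.10]{Sato}. Hence both are positive on $(0,\infty)$ if $p>0$, on $(-\infty,0)$ if $q>0$, and on $\bbR$ if $pq>0$.

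Gnedenko's theorem \cite[Thm.~4.2.1]{IL} states that
\begin{equation}\label{LLT}
\sup_{x\in\bbZ}\big|a_n\bP(\hS_n=x)-g(x/a_n)\big|\to0;\qquad\text{in particular }\ \sup_x\bP(S_n=x)\le C/a_n .
\end{equation}

\subsection{Organization of the paper and outline of the results}

Section~\ref{sec:results} contains the statements and the comparison with earlier work. The main result is Theorem~\ref{thm:main}, a local limit theorem with relative error for $pq>0$. Theorem~\ref{thm:onesided} is a weaker substitute which allows $q=0$. Theorem~\ref{thm:iff} characterizes the one-jump regime, and Theorem~\ref{thm:FN} is the Fuk--Nagaev inequality. Section~\ref{sec:examples} shows by examples what cannot be improved. The proofs occupy Sections~\ref{sec:FN}--\ref{sec:main}, and treat $\ga=1$ together with the other indices. We do not revisit the applications to ladder epochs and renewal theory given in \cite{Ber}.

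\section{Local large deviations}\label{sec:results}

We first recall what is known. Under \eqref{tail} alone,
\begin{equation}\label{known1}
\bP(\hS_n=x)\le C\,nT(|x|)/a_n .
\end{equation}
This is due to Caravenna and Doney \cite[Thm.~1.1]{CD} for $\ga\ne1$ and to Berger \cite[Thm.~2.3]{Ber} for $\ga=1$; see \cite{MT} for an analytic proof. Under the local assumption
\begin{equation}\label{localRV}
\bP(X_1=x)=(p\ga+o(1))\,T(x)/x\qquad\text{as }x\to+\infty,
\end{equation}
Berger \cite[Thm.~2.4]{Ber}, extending Doney \cite{Don}, proved that
\begin{equation}\label{known2}
\bP(\hS_n=x)=(p\ga+o(1))\,nT(x)/x
\end{equation}
as $n\to\infty$ and $x/a_n\to+\infty$. Related results, all under local regularity conditions, can be found in \cite{BB,DDS}, and more recently in \cite{BBY,Vog,WX}. The implication from \eqref{localRV} to \eqref{known2} is the one used in current work on Cauchy trees and Gibbs partitions \cite{KV,BS}. We are not aware of an earlier equivalent, or lower bound, valid under \eqref{tail} alone beyond the reach of \eqref{LLT}.

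\subsection{A local limit theorem with relative error}

Given $n$, call the step $X_i$ \emph{large} if $|X_i|>a_n$, and \emph{small} otherwise. Put
\[
\xi_i=\frac{X_i-b_n/n}{a_n},\qquad N=\sum_{i\le n}\ind_{|X_i|>a_n},\qquad B=\sum_{i\le n}\xi_i\ind_{|X_i|>a_n},
\]
and define the probability density $g_n(t)=\bE[\gp(t-B)]$. Explicitly,
\[
g_n(t)=\sum_{k=0}^n\binom nk\big(1-T(a_n)\big)^{n-k}\,\bE\Big[\gp\Big(t-\frac{S_k-kb_n/n}{a_n}\Big);\,|X_1|,\dots,|X_k|>a_n\Big].
\]
The law of the small steps enters this formula only through $b_n$.

\begin{theorem}\label{thm:main}
Assume \eqref{tail} with $pq>0$, and fix $A>0$.
\begin{enumerate}
\item[(i)] As $n\to\infty$,
\[
\sup_{x\in\bbZ,\ |x|\le e^{An}}\Big|\frac{a_n\bP(\hS_n=x)}{g_n(x/a_n)}-1\Big|\longrightarrow0 .
\]
\item[(ii)] If $|x|\le e^{An}$ and $x'-x=o(a_n)$, then $\bP(\hS_n=x')\sim\bP(\hS_n=x)$.
\item[(iii)] For each $\gep>0$ there is $C$ such that, for $n$ large and $|x|,|x'|\le e^{An}$,
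\[
\bP(\hS_n=x)\le C\exp\Big(\gep\log^2\Big(1+\frac{|x-x'|}{a_n}\Big)\Big)\,\bP(\hS_n=x').
\]
\end{enumerate}
\end{theorem}

In particular $\bP(\hS_n=x)\asymp a_n^{-1}\bP(|\hS_n-x|\le a_n)$ in the whole range. The constant $A$ cannot be replaced by a sequence tending to infinity, see Proposition~\ref{prop:sharp}.

The point of (i) is that the error is relative, although the order of magnitude of $\bP(\hS_n=x)$ is not determined by \eqref{tail}. When the support of $X_1$ is sparse, reaching $x$ may take an unbounded number of large steps, each correcting the error left by the previous ones. Chains of this kind, of bounded length, appear in the conditions of \cite{CD} for the strong renewal theorem.

Items (ii) and (iii) can fail when $q=0$, see Section~\ref{sec:q0}. We do not prove an analogue of (i) in that case, but we have a lower bound and a ratio limit theorem on a slightly smaller scale.

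\begin{theorem}\label{thm:onesided}
Assume \eqref{tail} with $p>0$.
\begin{enumerate}
\item[(i)] For all $A,\gep>0$ there is $c>0$ such that, for $n$ large and $a_n\le x\le e^{An}$,
\[
\bP(\hS_n=x)\ge\frac c{a_n}\exp\big(-\gep\log^2(x/a_n)\big).
\]
\item[(ii)] Let $n\to\infty$, and let $x\ge a_n$ and $\ell\ne0$ be integers with $\ell=o(a_n)$ and $\log^2(x/a_n)=O(nT(|\ell|))$. Then $\bP(\hS_n=x+\ell)\sim\bP(\hS_n=x)$.
\end{enumerate}
\end{theorem}

Item (i) is the lower companion of \eqref{known1}. By Proposition~\ref{prop:sharp}, $\gep$ cannot be replaced by a prescribed sequence tending to $0$.

\subsection{When one jump is enough}

Let $z_n\in(0,+\infty]$ be non-decreasing with limit $+\infty$. We say that a relation holds \emph{in the zone} $(z_n)$ if it holds along every sequence of pairs $(n,x)$ with
\[
n\to\infty,\qquad x/a_n\to+\infty,\qquad x=O(z_na_n).
\]
Here $x$ is an integer in statements on $\hS_n$, and a real number in statements on $F$. The choice $z_n\equiv+\infty$ gives the whole large deviation range.

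\begin{theorem}\label{thm:iff}
Assume \eqref{tail}, with any $p\in[0,1]$, and fix a zone.
\begin{enumerate}
\item[(i)] $\bP(\hS_n=x)=O(nT(x)/x)$ in the zone if and only if $F(x,x+a_n]=O(a_nT(x)/x)$ in the zone.
\item[(ii)] The asymptotics \eqref{known2} holds in the zone if and only if, for every $h>0$,
\begin{equation}\label{window}
F(x,x+ha_n]=(p\ga+o(1))\,ha_nT(x)/x\qquad\text{in the zone.}
\end{equation}
\end{enumerate}
In particular, \eqref{known2} holds in the whole range $n\to\infty$, $x/a_n\to+\infty$ if and only if
\begin{equation}\label{whole}
\lim_{h\to\infty}\ \limsup_{x\to+\infty}\ \Big|\frac{x\,F(x,x+h]}{h\,T(x)}-p\ga\Big|=0 .
\end{equation}
\end{theorem}

This turns \cite[Thm.~2.4]{Ber} into an equivalence. Condition \eqref{whole} is strictly weaker than \eqref{localRV}, as the law $\bP(X_1=x)=c(2+(-1)^x)x^{-1-\ga}$, $x\ge1$, shows.

In smaller zones, information on the tail alone is enough. Suppose that
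\[
\bP(X_1>x)=cx^{-\ga}(\log x)^\beta\big(1+o(x^{-\gd})\big),\qquad 0<\gd<1 .
\]
Taking differences gives \eqref{window}, hence \eqref{known2}, for $a_n\ll x=O(a_n^{1/(1-\gd)})$. When $\ga=1$ this covers the large deviations of order $|b_n|$, which are those needed for conditioned trees.

\subsection{The local Fuk--Nagaev inequality}

\begin{theorem}\label{thm:FN}
Assume \eqref{tail}. There is $C$ such that the following holds for all $n\ge1$, $y\ge a_n$ and $x>0$. Write $x=jy+r$ with $j\ge0$ an integer and $0<r\le y$. Then
\begin{equation}\label{FN}
\bP(\hS_n\ge x,M_n\le y)+a_n\bP(\hS_n=x,M_n\le y)\le\frac{C^{j+1}}{j!}\big(nT(y)\big)^j\min\{1,nT(r)\}.
\end{equation}
In particular, for $a_n\le y\le x$ the left-hand side is at most
\begin{equation}\label{FN2}
\Big(C\,\frac yx\,nT(y)\Big)^{x/y}.
\end{equation}
\end{theorem}

For $\ga\ne1$, the non-local part of \eqref{FN2} is classical \cite{Nag}. For $\ga=1$, \cite[Thm.~2.2]{Ber} has the exponents $(1-\gep)x/y$ in the non-local bound and $(1-\gep)x/(2y)$ in the local one, and an additive remainder; it also covers $y<a_n$, which we do not. The possibility of reaching the exponent $\lceil x/y\rceil$ is raised in \cite[\S6.1]{Ber}. For a fixed ratio $x/y$, \eqref{FN} gives this exponent, which was known for $\ga\ne1$ \cite[Thm.~1.1]{CD}.

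The powers in \eqref{FN} are optimal. Indeed, let $pq>0$, fix $j$, and take integers $a_n\ll r\le y$. By \eqref{LLT}, the paths with $j$ steps equal to $y$ and one equal to $r$ contribute at least $c_j(n\bP(X_1=y))^jn\bP(X_1=r)$. Assumption \eqref{tail} allows $\bP(X_1=y)/T(y)$ to vanish arbitrarily slowly along a sparse sequence.

\section{Further discussion: two examples}\label{sec:examples}

\subsection{The range and the lower bound are optimal}

\begin{proposition}\label{prop:sharp}
Let $\ga,p,L$ and a sequence $\omega_n\to+\infty$ be given. There is a step law satisfying our standing assumptions such that, for all large $n$:
\begin{enumerate}
\item[(i)] $\bP(\hS_n=x)=0$ for some integer $x\in[a_n,e^{n\omega_n}]$;
\item[(ii)] $a_n\bP(\hS_n=x)\le\exp(-(\log x)^2/\omega_n)$ for some integer $x\in[2^n,2^{n+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\omega_n\le n$. Choose non-decreasing integers $d(k)\to\infty$ with $0\le d(k)\le\sqrt k/2$ and $d(2n^2)=o(\omega_n)$. Start from a law satisfying \eqref{tail} and charging $0$ and $1$. Round each value of modulus in $[2^k,2^{k+1})$ towards zero, to a multiple of $2^{k-d(k)}$. The new law still satisfies \eqref{tail} and charges $0$ and $1$.

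Let $n$ be large, let $K\ge n$ be an integer, and put $d=d(2K)$ and $m=\lfloor K/(40d)\rfloor\ge K/(80d)$. Steps of modulus at least $2^{2K}$ are multiples of $2^K$. So a step has at most $R=5K2^d$ possible residues modulo $2^K$. If at most $m$ of the $n$ steps exceed $2^{K/2}$ in modulus, the number of possible residues of $\hS_n$ is therefore at most
\[
\binom{R+m}m\,3n2^{K/2}\le\big(e(1+400d2^d)\big)^m\,3n2^{K/2}\le2^{10dm}\,3n2^{K/2}<2^K .
\]
Hence there is $x\in[2^K,2^{K+1})$ such that $\hS_n=x$ forces more than $m$ steps to exceed $2^{K/2}$ in modulus. For $K=\lfloor n\omega_n\rfloor$ we have $m\ge n$, which gives (i). For $K=n$ we get
\[
a_n\bP(\hS_n=x)\le a_n\big(nT(2^{n/2})\big)^m\le e^{-cn^2/d(2n)},
\]
which gives (ii).
\end{proof}

\subsection{About the case $q=0$}\label{sec:q0}

Let $\ga<1$ and $y_k=2^{2^k}$, $k\ge1$. Take $X_1\ge1$ with $\bP(X_1=y_k)=cy_k^{-\ga}/k$, and $\bP(X_1=z)=cz^{-1-\ga}$ at the other positive integers. Then \eqref{tail} holds with $p=1$. Choose $n=n(k)$ with $a_n\sim\sqrt{y_k}$, and let $x=y_k-1$. By \eqref{FN2},
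\[
\bP(S_n=x)\le n\max_{\ga x/4<z\le x}\bP(X_1=z)+\bP(S_n=x,M_n\le\ga x/4)\le Cny_k^{-1-\ga}.
\]
On the other hand, \eqref{LLT} and $g(1)>0$ give
\[
\bP(S_n=y_k+\lfloor a_n\rfloor)\ge n\bP(X_1=y_k)\bP(S_{n-1}=\lfloor a_n\rfloor)\ge\frac{cny_k^{-\ga}}{ka_n}.
\]
The ratio tends to infinity, although the two points are at distance about $a_n$. So Theorem~\ref{thm:main}(iii) fails for this law. So does (ii), which by iteration would bound the ratio.

\section{Fuk--Nagaev inequalities: proof of Theorem \ref{thm:FN}}\label{sec:FN}

\subsection{The small steps}

Let $\Sigma_m$ have the law of $\xi_1+\dots+\xi_m$ given that these $m$ steps are small. For $0\le k\le n$, put $w_k(s)=a_n\bP(\Sigma_{n-k}=s)$, where $s$ ranges over the lattice $a_n^{-1}(\bbZ-(n-k)b_n/n)$. Conditioning on the large steps gives
\begin{equation}\label{decomp}
a_n\bP(\hS_n=x)=\bE\big[w_N(x/a_n-B)\big].
\end{equation}
Let $\psi(s)=(1+s)^{-s}$ and $R_k=\big(\frac{n+1}{n-k+1}\big)^\rho$. Note that $R_k\le(k+1)^\rho$, and that $R_k\le2^\rho$ for $k\le n/2$. We also put $\zeta_n=|b_n|/(na_n)$, which is $o(n^{-1/2})$ for every $\ga\in(0,2)$.

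\begin{lemma}\label{lem:small}
{\rm(i)} For $n$ large, $0\le k\le n$ and all $s$,
\[
\bP(|\Sigma_{n-k}|\ge|s|)+a_n\bP(\Sigma_{n-k}=s)\le R_k\,C^{1+|s|}\psi(|s|)\ind_{|s|\le2n}.
\]
In particular $w_k(s)\le CR_ke^{-|s|}$.

{\rm(ii)} $\sup_s|w_k(s)-\gp(s)|\to0$ as $n\to\infty$ and $k/n\to0$. In particular $\gp(s)\le Ce^{-|s|}$.
\end{lemma}

\begin{proof}
We have $|\Sigma_1|\le1+\zeta_n\le2$, which accounts for the indicator. Karamata's theorem gives
\begin{equation}\label{moments}
n\bE\Sigma_1\to\gamma,\qquad n\bE\Sigma_1^2\to\int_{-1}^1u^2\,\nu(\dd u).
\end{equation}

(i) We have $e^{\lambda\Sigma_1}\le1+\lambda\Sigma_1+\Sigma_1^2e^{|\lambda|(1+\zeta_n)}$. Hence $\bE e^{\lambda\Sigma_m}\le\exp(Ce^{|\lambda|})$ for $m\le n$ and $|\lambda|\le\log(1+2n)$. The choice $\lambda=\pm\log(1+s)$ yields
\[
\bP(|\Sigma_m|\ge s)\le C^{1+s}\psi(s)\qquad(s\ge0,\ m\le n).
\]

Since $(1-T(a_n))^n\ge c$, \eqref{LLT} gives $\sup_s\bP(\Sigma_m=s)\le C/a_m$ for $0\le m\le n$. With \eqref{potter}, this proves the local bound for $|s|\le1$. For $s>1$ we refine the splitting into two halves used in \cite[\S6.1]{Ber}. Cut the $m=n-k$ steps into $\ell=\lceil s\rceil$ blocks, each of length at least $\lfloor m/\ell\rfloor\ge0$. If $\Sigma_m=s$, some block has sum at most $1$, so the others have total at least $s-1$. Conditioning on the others, we get
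\[
w_k(s)\le\ell\,\frac{Ca_n}{a_{\lfloor m/\ell\rfloor}}\,C^s\psi(s-1)\le C^{1+s}\ell^{1+\rho}R_k\,\psi(s-1),
\]
because $\lfloor m/\ell\rfloor+1\ge(m+1)/\ell$. It remains to note that $\psi(s-1)\le es\,\psi(s)$. The case $s<-1$ is symmetric.

(ii) The measures $n\bP(\Sigma_1\in\cdot)$ converge vaguely on $\bbR\setminus\{0\}$ to the restriction of $\nu$ to $[-1,1]$. By \eqref{moments} and the limit theorem for triangular arrays \cite[XVII.2]{Fel}, $\Sigma_{n-k}$ converges in law to the density $\gp$.

The characteristic function $\chi$ of $X_1$ satisfies the standard bound $1-|\chi(\theta)|\ge cT(1/|\theta|)$ for $0<|\theta|\le\pi$, see \cite[\S\S2.6, 4.2]{IL}. For $k\le n/2$ and $1\le|\theta|\le\pi a_n$, \eqref{potter} then gives
\[
\big|\bE e^{i\theta\Sigma_{n-k}}\big|\le\Big(\frac{|\chi(\theta/a_n)|+T(a_n)}{1-T(a_n)}\Big)^{n-k}\le Ce^{-c|\theta|^{\ga/2}} .
\]
Fourier inversion and dominated convergence conclude the proof.
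\end{proof}

\subsection{A compound Poisson bound}

\begin{lemma}\label{lem:CP}
Let $C_0,v\ge1$. Let $\tau:(0,\infty)\to(0,1]$ be non-increasing, with $\tau(u/m)\le C_0m^2\tau(u)$ for all $u>0$ and $m\ge1$. Let $Y$ be compound Poisson, with L\'evy measure $\Lambda$ on $[1,v]$ such that $\Lambda[u,\infty)\le C_0\tau(u)$ for all $u>0$. There is $K=K(C_0)$ such that
\[
\bP(Y\ge jv+r)\le\frac{K^{j+1}}{j!}\tau(v)^j\tau(r)\qquad(j\ge0,\ 0<r\le v).
\]
\end{lemma}

\begin{proof}
Write $t=jv+r$ and $\Phi(t)=\bP(Y\ge t)$. If $m$ jumps have sum at least $t$, then $m>j$, the $j$ largest are at least $v/m$, and the next one is at least $r/m$. Since $\Lambda$ has mass at most $C_0$,
\[
\Phi(t)\le\tau(v)^j\tau(r)\sum_{m>j}\frac{m^{3(j+1)}C_0^{2m}}{m!}.
\]
We may thus fix $K\ge16C_0^2$ such that the claim holds whenever $j\le16C_0^2$.

For larger $j$ we use induction on $\lceil t\rceil$. The usual size-bias identity gives
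\[
t\Phi(t)\le\bE[Y;Y\ge t]=\int u\,\Phi(t-u)\Lambda(\dd u),\qquad\text{so}\qquad j\Phi(t)\le\int\Phi(t-u)\Lambda(\dd u).
\]
Apply the induction hypothesis to $t-u=jv+(r-u)$ if $u<r$, and to $t-u=(j-1)v+(v+r-u)$ if $u\ge r$. Splitting the integrals at $r/2$ and at $v/2$ respectively, we have
\[
\int_{u<r}\tau(r-u)\Lambda(\dd u)\le8C_0^2\tau(r),\qquad\int_{u\ge r}\tau(v+r-u)\Lambda(\dd u)\le8C_0^2\tau(v)\tau(r).
\]
Hence $\Phi(t)$ is at most the claimed bound times $8C_0^2(1/j+1/K)\le1$.
\end{proof}

\subsection{Conclusion of the proof}

Put $t=x/a_n$, $v=y/a_n$, $s=(t-B)^+$ and $U=a_n^{-1}\sum_{i\le n}X_i\ind_{X_i>a_n}$. Let $\mathcal G$ be generated by the positions and values of the large steps. For $n$ large, Lemma~\ref{lem:small}(i) gives
\[
\bP(\hS_n\ge x\mid\mathcal G)+a_n\bP(\hS_n=x\mid\mathcal G)\le(N+1)^\rho C^{1+s}\psi(s)\ind_{s\le2n}.
\]
If $s\le2n$, then $s'=s+N\zeta_n$ satisfies $t-U\le s'\le3n$. Moreover $\psi(s)\le C^N\psi(s')$, since $|(\log\psi)'|\le1+\log(1+3n)$ on $[0,3n]$. Finally $\psi(s')\le1/\lceil s'\rceil!$. So, with $\mathcal N$ an independent Poisson variable whose mean is a large constant,
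\[
\bP(\hS_n\ge x\mid\mathcal G)+a_n\bP(\hS_n=x\mid\mathcal G)\le C^{1+N}\,\bP(\mathcal N+U\ge t\mid\mathcal G).
\]
This also holds for the finitely many remaining $n$, for which $a_n\le C$ and $\hS_n/a_n\le U+C$.

Integrate over $\{M_n\le y\}\in\mathcal G$, sum over the values $k$ of $N$, and use $\binom nk\le n^k/k!$. We find that the left-hand side of \eqref{FN} is at most $C\bP(Y\ge t)$, where $Y$ is compound Poisson with L\'evy measure
\[
\Lambda=C\gd_1+Cn\,\bP\big(X_1/a_n\in\cdot\cap(1,v]\big).
\]
By \eqref{potter}, Lemma~\ref{lem:CP} applies with $\tau(u)=\min\{1,nT(ua_n)\}$ and $C_0$ independent of $n$. This proves \eqref{FN}.

For \eqref{FN2}, put $\vartheta=r/y$. Then $\tau(\vartheta v)\le\tau(\vartheta v)^\vartheta\le(C_0\vartheta^{-2}\tau(v))^\vartheta\le C\tau(v)^\vartheta$. It remains to use $1/j!\le C^{j+1}(x/y)^{-x/y}$ and $j+1\le2x/y$. \qed

\section{The one-jump regime: proof of Theorem \ref{thm:iff}}\label{sec:iff}

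\subsection{A one-jump formula}

As in \cite[\S6.2]{Ber}, we decompose according to the size of $M_n$, but we do not estimate the law of the big step pointwise. Let $\kappa=\ga/4$ and
\[
\Omega_n(x)=\frac{a_nT(x)}x+\sup_{y\ge\kappa x}F(y,y+a_n].
\]

\begin{lemma}\label{lem:onejump}
As $n\to\infty$ and $x/a_n\to+\infty$,
\[
\frac{a_n}n\bP(\hS_n=x)=\bE\Big[g\Big(\frac{x-X_1}{a_n}\Big);X_1>\kappa x\Big]+o(\Omega_n(x)),
\]
and the expectation is $O(\Omega_n(x))$.
\end{lemma}

\begin{proof}
By \eqref{FN2} and \eqref{potter},
\[
\frac{a_n}n\bP(\hS_n=x,M_n\le\kappa x)\le CT(x)\big(nT(x)\big)^{4/\ga-1}\le CT(x)\Big(\frac{a_n}x\Big)^{2-\ga/2}=o(\Omega_n(x)).
\]
For $s\in a_n^{-1}\bbZ$, let $f(s)=a_n\bP(S_{n-1}-b_n=sa_n)$. Define $\tilde f(s)$ in the same way, with the additional constraint $M_{n-1}\le\kappa x$. Then
\begin{equation}\label{sandwich}
\bE\Big[\tilde f\Big(\frac{x-X_1}{a_n}\Big);X_1>\kappa x\Big]\le\frac{a_n}n\bP(\hS_n=x,M_n>\kappa x)\le\bE\Big[f\Big(\frac{x-X_1}{a_n}\Big);X_1>\kappa x\Big].
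\end{equation}
For a function $\phi$ on $a_n^{-1}\bbZ$, put $\|\phi\|=\sum_{j\in\bbZ}\sup_{[j,j+1)}|\phi|$. Clearly
\[
\bE\big[|\phi((x-X_1)/a_n)|;X_1>\kappa x\big]\le\|\phi\|\,\Omega_n(x),
\]
and $\|g\|\le C$. So it suffices to show that $\|f-g\|$ and $\|\tilde f-g\|$ tend to $0$.

We have $a_{n-1}\sim a_n$ and $b_n-b_{n-1}=o(a_n)$, by convergence of types. Hence \eqref{LLT} gives $f-g\to0$ uniformly, and $0\le f-\tilde f\le CnT(\kappa x)\to0$. To control the tails, apply \eqref{decomp} and Lemma~\ref{lem:small}(i) at time $n-1$:
\[
\sum_{|j|>K}\sup_{[j,j+1)}f\le C\,\bE\big[(N+1)^\rho\min\{1,e^{|B|-K}\}\big].
\]
This tends to $0$ as $K\to\infty$, uniformly in large $n$, since $B$ is tight and $N$ has bounded moments.
\end{proof}

\subsection{Proof of (i)}

Assume the bound on $F$. We claim that
\begin{equation}\label{Omega}
\Omega_n(x)=O(a_nT(x)/x)\qquad\text{in the zone.}
\end{equation}
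Take a sequence $(n,x)$ in the zone, with $x\le Kz_na_n$, and any choice of $y\ge\kappa x$ along it. Where $y\le Kz_na_n$, the pairs $(n,y)$ are in the zone, so $F(y,y+a_n]=O(a_nT(x)/x)$. Otherwise, let $m>n$ be minimal with $y\le Kz_ma_m$. Then $y/a_m\ge Kz_n/2\ge x/(2a_n)$, so the pairs $(m,y)$ are in the zone. Thus
\[
F(y,y+a_n]\le F(y,y+a_m]=O(a_mT(y)/y)=O(a_nT(x)/x).
\]
This proves \eqref{Omega}, and Lemma~\ref{lem:onejump} gives the bound on $\bP(\hS_n=x)$.

Conversely, $g\ge c$ on $I=[1,4]$ or on $I=[-4,-1]$. Given $(n,y)$ in the zone, pick an integer $x=y+O(a_n)$ such that $(x-z)/a_n\in I$ for all $z\in(y,y+a_n]$. The first inequality in \eqref{sandwich} gives $F(y,y+a_n]\le Ca_nn^{-1}\bP(\hS_n=x)$, and the bound on $F$ follows.

\subsection{Proof of (ii)}

By (i), either of the two conditions implies \eqref{Omega}. Along a sequence $(n,x)$ in the zone, consider the measures
\[
\lambda_{n,x}(\dd u)=\frac x{a_nT(x)}\bP\Big(\frac{X_1-x}{a_n}\in\dd u,\ X_1>\kappa x\Big).
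\]
They give uniformly bounded mass to intervals of length $1$. For fixed $s\in\bbR$, Lemma~\ref{lem:onejump}, together with the continuity and decay of $g$, gives
\begin{equation}\label{conv}
\frac x{nT(x)}\bP\big(\hS_n=\lfloor x+sa_n\rfloor\big)=\int g(s-u)\,\lambda_{n,x}(\dd u)+o(1).
\end{equation}
Zones are stable under shifts of order $a_n$. So \eqref{window} says exactly that $\lambda_{n,x}\to p\ga\,\dd u$ vaguely along every sequence in the zone. By \eqref{conv}, this implies \eqref{known2}.

Conversely, assume \eqref{known2}, and let $\lambda$ be a vague subsequential limit of $\lambda_{n,x}$. By \eqref{conv}, $g*(\lambda-p\ga\,\dd u)=0$. If $\phi$ is continuous with compact support, then $\phi*(\lambda-p\ga\,\dd u)$ is a bounded continuous function whose convolution with $g$ is zero. The Fourier transform of $g$ has no zero, so this function vanishes by Wiener's theorem \cite[Ch.~9]{Rud}. Hence $\lambda=p\ga\,\dd u$, which proves \eqref{window}.

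Finally, let $z_n\equiv+\infty$. Condition \eqref{window} with $h=1$ gives \eqref{whole} along the window lengths $a_n$. It then gives \eqref{whole} in full, by monotonicity and $a_{n+1}\sim a_n$. Conversely, \eqref{whole} gives \eqref{window} on cutting $(x,x+ha_n]$ into intervals of a large fixed length. \qed

\section{Relative error: proof of Theorems \ref{thm:main}--\ref{thm:onesided}}\label{sec:main}

We want to replace $w_N$ by $\gp$ in \eqref{decomp}. Lemma~\ref{lem:small} allows this if the expectation is carried by configurations with $N=o(n)$ and $x/a_n-B=O(1)$. We prove this by a Peierls-type argument. We locate the highest scale at which the large steps behave badly, erase them below that scale, and replace them by a short chain of corrections.

\subsection{Preliminaries}

Define
\[
\nu_n(\cdot)=\frac{n\,\bP(\xi_1\in\cdot\,,|X_1|>a_n)}{1-T(a_n)},\qquad\beta(k)=\prod_{0\le i<k}\Big(1-\frac in\Big)^+ .
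\]
For $n$ large, $\nu_n$ has mass at most $2$, and $\nu_n(|u|>z)\le Cz^{-\ga/2}$ for $z\ge2$. The function $\beta$ is non-increasing, and
\begin{equation}\label{beta}
\beta(k+j)\ge2^{-j}\beta(k)\qquad\text{if }k+j\le n/2 .
\end{equation}
Let $\bbP$ be the law of a Poisson process with intensity $\nu_n$. Under $\bbP$, we write $N$ for the number of points and $B$ for their sum. Since $\binom nk=\beta(k)n^k/k!$, for $\phi\ge0$ we have
\begin{equation}\label{poisson}
\bE[\phi(N,B)]=c_n\,\bbE[\beta(N)\phi(N,B)],\qquad c_n=(1-T(a_n))^ne^{\nu_n(\bbR)}\to1 .
\end{equation}

In the next two lemmas, $\gep\in(0,1)$ is fixed and $m=m(h)=\lfloor\gep\log h\rfloor$.

\begin{lemma}\label{lem:chain}
Assume $p>0$. There are $n_0,h_0$ such that, for $n\ge n_0$, $h\ge h_0$ and $0\le D\le h^3$,
\[
\sum_{j=0}^m\nu_n^{\otimes j}\Big(u\in[0,h^3]^j:\ D-\sum_{i\le j}u_i\in[0,4]\Big)\ge h^{-7m}.
\]
If $q>0$, the symmetric statement holds for $-h^3\le D\le0$.
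\end{lemma}

\begin{proof}
Let $\eta=e^{-6/\gep}$, so that $\eta^{-m}\ge h^3$ for $h$ large. For $n$ large we have $\zeta_n\le\eta$. Then, for all $D\ge4$, \eqref{tail} and \eqref{potter} give
\[
\nu_n\big([(1-\eta)D,D]\big)\ge nF\big((1-\tfrac34\eta)Da_n,(1-\tfrac14\eta)Da_n\big]\ge c_\eta D^{-2}.
\]
Let $I_k(D)$ be the sum in the statement, restricted to $j\le k$. We show by induction on $k$ that $I_k(D)\ge h^{-7k}$ for $0\le D\le\min(h^3,\eta^{-k})$. If $D\le4$, the term $j=0$ equals $1$. Otherwise $k\ge1$, and
\[
I_k(D)\ge\int_{[(1-\eta)D,D]}I_{k-1}(D-u)\,\nu_n(\dd u)\ge c_\eta h^{-6}h^{-7(k-1)}\ge h^{-7k},
\]
provided that $h\ge1/c_\eta$.
\end{proof}

Write $N_{\le h}$ and $N_{>h}$ for the numbers of points with modulus $\le h$ and $>h$, and $B_{>h}$ for the sum of the latter. Put
\[
Z(t)=\bbE\big[\beta(N)e^{-|t-B|}\big],\qquad
G_h(t)=\big\{|t-B_{>h}|\le h^3,\ N_{\le h^3}-N_{\le h}\le h^2,\ N_{>h}\le n/4\big\}.
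\]
The event $G_h(t)$ depends only on the points of modulus $>h$.

\begin{lemma}\label{lem:repair}
Assume $pq>0$. There are $n_0,h_0$ such that, if $n\ge n_0$, $h\ge h_0$ and $m\le n/4$,
\[
\bbE\big[\beta(N_{>h});G_h(t)\big]\le h^{10m}Z(t)\qquad\text{for all }t\in\bbR .
\]
In particular, $Z(t)\ge e^{-2}h^{-10m}$ for $|t|\le h^3$.
\end{lemma}

\begin{proof}
The event $\{N_{\le h}=0\}$ has probability at least $e^{-2}$, and it is independent of the points of modulus $>h$. The left-hand side is thus at most
\[
e^2\,\bbE\big[\beta(N);\,|t-B|\le h^3,\ N_{\le h^3}\le h^2,\ N\le n/4\big].
\]
By Lemma~\ref{lem:chain} with $D=t-B$, and by \eqref{beta}, this is at most
\[
e^22^mh^{7m}\sum_{j=0}^m\int_{[-h^3,h^3]^j}\bbE\Big[\beta(N+j);\,\Big|t-B-\sum_{i\le j}u_i\Big|\le4,\ N_{\le h^3}\le h^2\Big]\nu_n^{\otimes j}(\dd u).
\]
We now use the multivariate Mecke formula \cite[Thm.~4.4]{LP}: adding $j$ points and integrating against $\nu_n^{\otimes j}$ amounts to summing over ordered $j$-tuples of distinct points of the process, counted with multiplicity. The $j$-th integral is therefore equal to
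\[
\bbE\Big[\beta(N)\,j!\binom{N_{\le h^3}}j;\,|t-B|\le4,\ N_{\le h^3}\le h^2+j\Big]\le(2h^2)^me^4Z(t).
\]
Finally, $e^6(m+1)4^mh^{9m}\le h^{10m}$ for $h$ large. The last assertion follows from $\{N_{>h}=0\}\subset G_h(t)$.
\end{proof}

\subsection{The multiscale estimate}

Let $Q_t$ be the probability measure with density $\beta(N)e^{-|t-B|}/Z(t)$ with respect to $\bbP$.

\begin{proposition}\label{prop:key}
Assume $pq>0$. Fix $A\ge1$, $\gd\in(0,1/4]$ and $\gep'>0$. There are $c,C$ such that, for $n$ large and $|t|,|t'|\le e^{An}$,
\begin{align}
Q_t(|t-B|>K)&\le Ce^{-c\log^2K}\qquad(1\le K\le n),\label{keya}\\
Q_t(N>2\gd n)&\le Ce^{-c\log^2n},\label{keyb}\\
Z(t)&\le Ce^{\gep'\log^2(1+|t-t'|)}Z(t').\label{keyc}
\end{align}
\end{proposition}

\begin{proof}
Put $\gd'=\gd/(4A)$ and $\gep=\min(\ga\gd',\gep')/100$. Let $H$ be the smallest number of the form $2^{2^i}$ with $H\ge e^{An}$, so that $\log H\le2An$. We call \emph{levels} the numbers $2^{2^i}\le H$, $i\ge0$. Every level satisfies $m(h)\le n/4$, so Lemma~\ref{lem:repair} applies to all levels $h\ge h_0$.

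Write $\bar h=h$ if $h<H$, and $\bar H=+\infty$. Let
\[
E_h=\big\{N_{\le\bar h}>\sqrt h\big\}\cup\big\{N_{\le\bar h}-N_{\le\sqrt h}>\gd'\log h\big\}.
\]
A level $h$ is \emph{bad} if $E_h$ occurs or $|t-B|>\sqrt h$, and \emph{good} otherwise.

\smallskip\noindent\emph{Step 1: the cost of a bad level.}
For $h$ large, $\nu_n(|u|>\sqrt h)\le h^{-\ga/5}$. A Poisson variable with mean $\lambda\le1$ exceeds $k$ with probability at most $\lambda^k$. Also $\bbP(N>\sqrt h)\le Ce^{-\sqrt h}$. Increasing $h_0$ if needed, for $h\ge h_0$ we get
\begin{equation}\label{cost}
e^{-|t-B|}\ind_{\{h\text{ bad}\}}\le e^{-\sqrt h}+\ind_{E_h},\qquad e^{-\sqrt h}+\bbP(E_h)\le2e^{-(\ga\gd'/5)\log^2h}.
\end{equation}

\smallskip\noindent\emph{Step 2: what good levels guarantee.}
Let $h<H$ be a level, and suppose that all levels above $h$ are good. Summing over these levels gives
\begin{equation}\label{count}
N_{>h}\le2\gd'\log H\le\gd n\le n/4 .
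\end{equation}
As $h^2$ is good, $|t-B|\le h$ and $N_{\le h}\le h$, whence $|t-B_{>h}|\le h+h^2$. We also have $N_{\le h^3}\le h^2$. Indeed, either $h^4$ is a good level, or $h^2=H$ and then $N\le h$. Therefore
\begin{equation}\label{good}
G_h(t')\text{ occurs for every }t'\text{ with }|t'-t|\le h .
\end{equation}

\smallskip\noindent\emph{Step 3: the highest bad level.}
Let $h_0\le h<H$. The event $E_h$ is independent of the points of modulus $>h$, and $\beta(N)\le\beta(N_{>h})$. By \eqref{cost}, \eqref{good} and Lemma~\ref{lem:repair},
\begin{align*}
Q_t(h\text{ is the highest bad level})&\le\big(e^{-\sqrt h}+\bbP(E_h)\big)\frac{\bbE[\beta(N_{>h});G_h(t)]}{Z(t)}\\
&\le2e^{(10\gep-\ga\gd'/5)\log^2h}\le2e^{-(\ga\gd'/10)\log^2h}.
\end{align*}
For $h=H$ the same bound holds up to a factor $e^2$, by \eqref{cost} and the last assertion of Lemma~\ref{lem:repair}. Summing, and adjusting $C$ for the levels below $h_0$, we obtain for every level $h$
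\begin{equation}\label{bad}
Q_t(\text{some level}\ge h\text{ is bad})\le Ce^{-c\log^2h}.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
For \eqref{keya} we may assume $K\ge2$, and we apply \eqref{bad} to a level $h\in[K,K^2]$. For \eqref{keyb}, take a level $h\in[\sqrt n,n]$. If all levels $\ge h$ are good, then $N\le\sqrt h+\gd n\le2\gd n$ by \eqref{count}.

For \eqref{keyc}, fix $h_1\ge\max(h_0,2)$ such that the bound \eqref{bad} is at most $1/2$ for $h\ge h_1$. Let $h$ be the smallest number $2^{2^i}\ge\max(h_1,|t-t'|)$. If $h<H$, then \eqref{good} and Lemma~\ref{lem:repair} give
\[
Z(t)\le2\,\bbE\big[\beta(N);\text{all levels above $h$ are good}\big]\le2\,\bbE\big[\beta(N_{>h});G_h(t')\big]\le2h^{10m(h)}Z(t').
\]
If $h\ge H$, then $Z(t)\le1\le e^2H^{10m(H)}Z(t')$. In both cases $Z(t)\le e^{2+10\gep\log^2h}Z(t')$. Since $h\le\max(h_1,|t-t'|)^2$, this proves \eqref{keyc}.
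\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume $A\ge1$. Let $t=x/a_n$, so that $|t|\le e^{An}$. By \eqref{keya}, there is a fixed $K_0$ with $Q_t(|t-B|\le K_0)\ge1/2$ for $n$ large. The function $\gp$ is positive on $[-K_0,K_0]$, and $\gp(s)\le Ce^{-|s|}$. So \eqref{poisson} gives
\begin{equation}\label{gZ}
cZ(t)\le g_n(t)\le CZ(t).
\end{equation}

Fix $K\ge1$ and $\gd\in(0,1/4]$. We bound $\bE|w_N(t-B)-\gp(t-B)|$ separately on $\{N>2\gd n\}$, on $\{N\le2\gd n,|t-B|>K\}$, and on the rest. By \eqref{decomp}, \eqref{poisson} and Lemma~\ref{lem:small},
\[
\frac{|a_n\bP(\hS_n=x)-g_n(t)|}{c_nZ(t)}\le Cn^\rho Q_t(N>2\gd n)+CQ_t(|t-B|>K)+e^K\max_{k\le2\gd n}\sup_s|w_k(s)-\gp(s)|,
\]
with $C$ independent of $K$ and $\gd$. The measure $Q_t$ does not depend on $\gd$. We first choose $K$ to make the second term small, using \eqref{keya} with the parameter $1/4$. We then choose $\gd$ to make the third term small for all large $n$, using Lemma~\ref{lem:small}(ii). For this $\gd$, the first term tends to $0$ by \eqref{keyb}. All these bounds are uniform in $t$, so \eqref{gZ} gives (i).

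If $|t'-t|\le1$, then in the same way
\[
\frac{|g_n(t')-g_n(t)|}{c_nZ(t)}\le CQ_t(|t-B|>K)+e^K\sup_s|\gp(s+t'-t)-\gp(s)| .
\]
Hence $g_n(t')\sim g_n(t)$ when $t'-t\to0$, and (ii) follows from (i) applied with $A+1$. Item (iii) follows from (i), \eqref{gZ} and \eqref{keyc}. \qed

\subsection{Proof of Theorem \ref{thm:onesided}}

(i) Since $p>0$, $\gp$ is positive on $[1,5]$. By Lemma~\ref{lem:small}(ii), there is $\gd\in(0,1/2]$ such that $w_k\ge c$ at the lattice points of $[1,5]$, for $n$ large and $k\le\gd n$. Let $t=x/a_n$. Apply Lemma~\ref{lem:chain} with $\gep<\min(1,\gd/A)$, $h=\max(h_0,t)$ and $D=t-1$. For $n$ large we have $m\le\gd n$. By \eqref{decomp}, \eqref{poisson} and \eqref{beta},
\[
a_n\bP(\hS_n=x)\ge c\sum_{j=0}^m\frac{\beta(j)}{j!}\,\nu_n^{\otimes j}\Big(t-\sum_{i\le j}u_i\in[1,5]\Big)\ge\frac{c\,h^{-7m}}{2^mm!}\ge c\,e^{-8\gep\log^2h}.
\]
As $\gep$ can be taken arbitrarily small, this proves (i).

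\smallskip
(ii) We extract a binomial component from the walk, an idea going back to Chung and Erd\H os \cite{CE}. Let $k=\lceil K/T(|\ell|)\rceil$. If the constant $K$ is large, then $k$ is large and $|\ell|/a_k$ is small, uniformly in $\ell\ne0$. By \eqref{LLT}, we may thus fix $K$ so that the measure
\[
\sigma(z)=\min\{\bP(S_k=z),\bP(S_k=z+\ell)\}
\]
has mass at least $1/2$. The law of $S_k$ dominates $\sigma*\frac12(\gd_0+\gd_\ell)$. So, with probability $1/2$, a block of $k$ steps contains a summand uniform on $\{0,\ell\}$ and independent of the rest.

Apply this to $J=\lfloor n/(2k)\rfloor$ blocks, and note that $J\asymp nT(|\ell|)\to\infty$. We can write $\hS_n=W+\ell V+S'$, as follows. The number $J'$ of blocks with such a summand is $\mathrm{Bin}(J,1/2)$. Given $(W,J')$, the variable $V$ is $\mathrm{Bin}(J',1/2)$. Finally, $S'$ is an independent sum of at least $n/2$ steps, so $\sup_z\bP(S'=z)\le C/a_n$.

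Fix $\eta\in(0,1)$. If $J$ is large, $J'\ge J/4$ and $|i-J'/2|\le\eta J'/10$, then
\[
\frac{\bP(V=i+1\mid J')}{\bP(V=i\mid J')}=\frac{J'-i}{i+1}\in[1-\eta,1+\eta].
\]
By Hoeffding's inequality, the other values of $(J',i)$ have probability at most $Ce^{-c_\eta J}$, both for $(J',V)$ and for $(J',V-1)$. Consequently,
\[
\big|\bP(\hS_n=x+\ell)-\bP(\hS_n=x)\big|\le\eta\,\bP(\hS_n=x)+Ca_n^{-1}e^{-c_\eta J}.
\]
By assumption $\log^2(x/a_n)=O(J)$, and in particular $x\le e^n$ for $n$ large. Item (i), with $\gep$ small enough, shows that the last term is $o(\bP(\hS_n=x))$. Since $\eta$ is arbitrary, (ii) follows. \qed

\begin{thebibliography}{99}

\bibitem{BS} F. Baeriswyl and B. Stufler, \emph{The critical Cauchy boundary for Gibbs partitions}, arXiv:2611.05285.

\bibitem{Ber} Q. Berger, \emph{Notes on random walks in the Cauchy domain of attraction}, Probab. Theory Related Fields 175 (2019), 1--44; arXiv:1706.07924.

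\bibitem{BBY} Q. Berger, M. Birkner and L. Yuan, \emph{Collective vs.\ individual behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump phenomenon}, arXiv:2303.12505.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BB} A. A. Borovkov and K. A. Borovkov, \emph{Asymptotic Analysis of Random Walks: Heavy-Tailed Distributions}, Cambridge University Press, 2008.

\bibitem{CD} F. Caravenna and R. Doney, \emph{Local large deviations and the strong renewal theorem}, Electron. J. Probab. 24 (2019); arXiv:1612.07635.

\bibitem{CE} K. L. Chung and P. Erd\H os, \emph{Probability limit theorems assuming only the first moment I}, Mem. Amer. Math. Soc. 6 (1951).

\bibitem{DDS} D. Denisov, A. B. Dieker and V. Shneer, \emph{Large deviations for random walks under subexponentiality: the big-jump domain}, Ann. Probab. 36 (2008), 1946--1991.

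\bibitem{Don} R. A. Doney, \emph{One-sided local large deviation and renewal theorems in the case of infinite mean}, Probab. Theory Related Fields 107 (1997), 451--465.

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and Stationary Sequences of Random Variables}, Wolters-Noordhoff, 1971.

\bibitem{KV} I. Kortchemski and L. Vetter, \emph{Condensation in subcritical Cauchy Bienaym\'e trees}, arXiv:2503.07530.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{MT} I. Melbourne and D. Terhesiu, \emph{Analytic proof of multivariate stable local large deviations and application to deterministic dynamical systems}, Electron. J. Probab. 27 (2022).

\bibitem{Nag} S. V. Nagaev, \emph{Large deviations of sums of independent random variables}, Ann. Probab. 7 (1979), 745--789.

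\bibitem{Rud} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{Vog} Q. Vogel, \emph{Quantitative bounds for large deviations of heavy tailed random variables}, arXiv:2202.02935.

\bibitem{WX} H. Wu and W. Xu, \emph{Uniform local asymptotics for L\'evy processes with subexponential jumps}, arXiv:2608.11637.

\end{thebibliography}

\end{document}
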